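\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bo}{\boldsymbol\omega}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\def\endd{\hfill$\diamond$}

\begin{document}
\title[Irregular Minimal Affinizations in Type $E$]{On the Classification of Irregular\\ Minimal Affinizations in Type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra of type $E$ and let $\lambda$ be an irregular dominant weight, with arbitrary support. We prove that, as $\lambda$ varies, the minimal affinizations of $V(\lambda)$ form finitely many families, each defined by linear inequalities and congruences in $\lambda$ and the spectral parameters, and that an algorithm produces these families. We then list them explicitly for a set of irregular weights of positive density. This set allows any positive values at the three neighbors of the trivalent node and, for each such choice, almost all values at the outer nodes. The list has seven families and contains minimal affinizations of orders two, one and zero.
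\end{abstract}
\maketitle

\section{Introduction}

A simple module $V(\lambda)$ for a quantum group $U_q(\g)$ seldom extends to the quantum loop algebra $U_q(\tilde\g)$. Chari \cite{cha} ordered the $U_q(\tilde\g)$-modules having $V(\lambda)$ as top component and posed the problem of finding the minimal ones. The answer is known outside types $D$ and $E$, and in those types it is known for regular $\lambda$ \cite{cpsl}. See \cite{her,naoiD,naoiK} for an account and for work on the characters of these modules. The remaining weights, called irregular, vanish at the trivalent node and are nonzero somewhere on each of the three arms of the diagram. Type $D_4$ was settled by Chari and Pressley \cite{cpirr} together with Moura and Pereira \cite{mp}, and type $D_n$ is the subject of Pereira's thesis \cite{per}. For type $E$, the paper \cite{mp} rules out certain candidates, but gives no classification.

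We describe our two results informally. By \cite{cpsl}, a minimal affinization restricts to a minimal affinization of type $A$ on each arm. It is therefore specified by a sign for each arm and by the relative positions of the three arms on the spectral line. These positions range over a set which grows with $\lambda$, and so does the depth at which two candidates first differ. Nevertheless, Theorem \ref{t:finite} shows that the classification has a finite answer, valid for all $\lambda$ at once, and that a finite computation yields it. Theorem \ref{t:list} gives the answer in closed form, simultaneously for $E_6$, $E_7$ and $E_8$, when $\lambda$ vanishes only at the trivalent node and its outer coordinates are large and avoid finitely many coincidences. In type $D_4$, at least one pair of arms always carries a minimal affinization of type $A$. Theorem \ref{t:list} shows that this fails in type $E$.

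We fall short of an explicit list for every $\lambda$. The algorithm of Theorem \ref{t:finite} is far too large to be run as it stands, and we have not run it. The proof of Theorem \ref{t:list} does not use it.

The first theorem rests on the description of modules over truncated Yangians by Kamnitzer, Tingley, Webster, Weekes and Yacobi \cite{ktwwy}. It lets us write characters as sums over lattice points of polytopes whose number and dimension do not depend on $\lambda$. Formulas of this kind for Kirillov--Reshetikhin modules were studied by Lee \cite{lee}. The second theorem rests on a study of the tensor product of two arms. Here we follow the strategy of Moura and Pereira, who treated the case in which one factor is a Kirillov--Reshetikhin module at an end node \cite{mpA}. We locate composition factors by reading their highest $\ell$-weights both in the tensor product and in its mirror image, and we detect them through poles of $R$-matrices.

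Section 2 fixes the notation and states the results. Section 3 collects the background. Theorem \ref{t:finite} is proved in Section \ref{ss:finite}, pairs of arms are studied in Section \ref{ss:two}, and Theorem \ref{t:list} is proved in Section \ref{ss:list}.

\section{The Main Results}

The symbol $\diamond$ closes remarks and statements whose proofs come later.

\subsection{Algebras and Representations}
Let $\g$ be of type $D$ or $E$, with set of nodes $I$, simple roots $\alpha_i$, coroots $h_i$, fundamental weights $\omega_i$ and positive root cone $Q^+$. Denote the trivalent node by $*$. The \emph{arms} are the components of $I\setminus\{*\}$. The nodes of an arm $X$ are $X_1,X_2,\dots$, with $X_k$ at distance $k$ from $*$. Given a dominant weight $\lambda$, we put $x_k=\lambda(h_{X_k})$ and $|X|=\sum_kx_k$, and similarly with other letters. The arms are named $A,B,C$. In type $E$ their lengths are $p\in\{2,3,4\}$, $2$ and $1$, and we write $c=c_1$.

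Let $q$ be generic and fix a nonzero scalar $a$. For $s\in\frac12\Z$, let $\bo_{i,s}$ be the Drinfeld polynomial with entry $1-aq^{2s}u$ at $i$ and $1$ elsewhere. Set
\[
\ba_{i,s}=\bo_{i,s-1/2}\,\bo_{i,s+1/2}\prod_{j\sim i}\bo_{j,s}^{-1}.
\]
Let $V(\bo)$ be the simple $U_q(\tilde\g)$-module with Drinfeld polynomial $\bo$ and let $\lambda$ be its highest weight. We say that the weight $\lambda-\beta$ has \emph{depth} $\beta$, and write $m_\beta(\bo)$ for the multiplicity of $V(\lambda-\beta)$ in $V(\bo)$. The coefficient of $\alpha_i$ in $\beta$ is $\beta_i$, and $\beta_*$ is the \emph{level} of $\beta$.

\subsection{Minimal Affinizations}\label{ss:min}
For $\bo,\bo'$ of weight $\lambda$, we write $V(\bo')\le V(\bo)$ if
\[
m_\beta(\bo')>m_\beta(\bo)\quad\Rightarrow\quad m_\gamma(\bo')<m_\gamma(\bo)\ \text{ for some }\gamma<\beta .
\]
This is a partial order on the finite set of equivalence classes, that is, of $U_q(\g)$-isomorphism classes \cite{cha}. Its minimal elements are the \emph{minimal affinizations} of $V(\lambda)$. From now on $\lambda$ is \emph{irregular}: $\lambda(h_*)=0$ and $|A|,|B|,|C|>0$.

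We call $s-\frac{k+1}2$ the \emph{zero} and $s+\frac{k+1}2$ the \emph{pole} of the factor $\bo_{X_k,s}$. Let $\bo^X$ be a product of $|X|$ such factors, $x_k$ of them at $X_k$. We say that $\bo^X$ has sign $+$, and write $X^+$, if the factors can be listed by weakly increasing $k$ so that their zeros are consecutive increasing integers. We write $X^-$ if they can be so listed with their poles consecutive decreasing integers. If $\lambda$ is supported at one node of $X$, both signs apply.

Among the factors at the supported node of $X$ closest to $*$, let $\zeta_X$ be the smallest zero and $\pi_X$ the largest pole. The sign and $\zeta_X$ determine $\bo^X$. We write
\[
X\ar{r}Y\qquad\text{if}\qquad \pi_X-\zeta_Y+1=r .
\]

By \cite[Proposition 4.2]{cpsl}, the Drinfeld polynomial of a minimal affinization has the form $\bo=\bo^A\bo^B\bo^C$, except that each arm may need its own scalar $a$. We consider only Drinfeld polynomials of this form, and call $\bo$ \emph{integral} if one scalar serves for all arms. The \emph{mirror} of $\bo$ is obtained by the substitution $s\mapsto-s$. It reverses all signs and arrows. Neither the mirror nor a change of $a$ affects the equivalence class.

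\subsection{The Classification}
A subset of $\Z^d$ is \emph{semilinear} if it is a finite union of sets defined by finitely many linear inequalities and congruences.

\begin{thm}\label{t:finite}
Let $\lambda$ range over the irregular weights with a given support.
\begin{enumerate}[(a)]
\item If $V(\bo)$ is a minimal affinization, then $\bo$ is integral.
\item For each choice of signs, the set of $(\lambda,\zeta_A,\zeta_B,\zeta_C)$ such that $V(\bo)$ is a minimal affinization is semilinear. So is the relation of equivalence between these affinizations. There is an algorithm which computes the defining inequalities and congruences from the type and the support.
\item The number of equivalence classes of minimal affinizations of $V(\lambda)$ is a piecewise quasi-polynomial function of $\lambda$.\endd
\end{enumerate}
\end{thm}

\begin{thm}\label{t:list}
Let $\g$ be of type $E$ and suppose that $\lambda$ vanishes only at $*$. Put $n=a_1+b_1+c$ and assume
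\begin{equation}\label{e:hyp}
a_j\ge5n,\qquad b_2\ge5n,\qquad |a_i+\dots+a_j-b_2|\ge5n\qquad(2\le i\le j\le p).
\end{equation}
Then $V(\bo)$ is a minimal affinization if and only if $\bo$ or its mirror is in the following list, where $\{X,Y\}=\{A,B\}$ and $r,s\ge1$.
\begin{enumerate}[(1)]
\item $A^-\ar{r}C\ar{s}B^+$, with $r+s=c+3$ and $r,s\le c$.
\item $X^-\ar{r}Y^-\ar{s}C$, with $r+s=y_1+3$, $r\le y_1$ and $s\le c$.
\item $X^-\ar{r}Y^+\ar{s}C$, with $r+s=y_1+3$ and $s\le\min(y_1,c)$.
\item $A^-\ar{r}C\ar{s}B^+$, with $r+s=c+2$, $r,s\le c$, $r\le\max(a_1,2)$ and $s\le\max(b_1,2)$.
\item $A^-\ar{1}C\ar{1}B^+$ and $A^+\ar{1}C\ar{1}B^-$; also $X^+\ar{1}C\ar{1}Y^+$ provided $x_2+1-c\le|Y|$.
\item $X^-\ar{1}Y^{\pm}\ar{1}C$.
\item $Y^-\ar{1}X^+$ together with $Y^-\ar{1}C$.
\end{enumerate}
Distinct entries of the list give inequivalent affinizations.\endd
\end{thm}

\begin{rem}
For fixed $a_1,b_1,c$, condition \eqref{e:hyp} removes only finitely many strips. It also holds on an open cone, hence for a positive proportion of all irregular weights.

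The \emph{order} of $\bo$ in the sense of \cite{mp} is the number of pairs of arms in position $X^-\ar{1}Y^+$. The first entry of (5) is incoherent of order two, and the entries of (7) are coherent of order two. Family (4) and the second entry of (5) have order zero. All other entries have order one. Families (1)--(3) are the analogues of the family of order one found in \cite{cpirr}.\endd
\end{rem}

\section{Technical Background}

\subsection{Reduction to Diagram Subalgebras}
If $\beta$ is supported on a connected subdiagram $J$, then $m_\beta(\bo)$ can be computed from the restriction of $\bo$ to $J$ \cite[Lemma 2.4]{cpsl}. Hence inequalities between affinizations pass to subdiagrams. If $\beta\ne0$ and $m_\beta(\bo)\neq0$, then the support of $\beta$ is connected and contains $*$ \cite[\S3.2]{mp}.

For two arms $X,Y$, let $J_{XY}$ be the largest connected subdiagram which contains them and avoids the support of $\lambda$ on the third arm. Let $\bo_{XY}$ be the restriction of $\bo$ to $J_{XY}$. For this subdiagram, put $T_{XY}=V(\bo^X)\otimes V(\bo^Y)$. The character of $T_{XY}$ depends only on $\lambda$. An \emph{obstruction} of the pair is the depth of the highest weight of a composition factor of $T_{XY}$ other than $V(\bo_{XY})$. Obstructions have positive level, since the level zero part of $T_{XY}$ is simple for the subdiagram obtained by removing $*$. The multiplicities of $V(\bo_{XY})$ are at most those of $T_{XY}$. They are smaller at each obstruction, and equal at any depth which does not lie above an obstruction.

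Consider the supported node closest to $*$ on each arm. Let $\theta_{XY}$ be the sum of the simple roots on the path joining those of $X$ and $Y$. Let $\vartheta$ be the sum over the smallest connected subdiagram containing all three. We say that $X$ and $Y$ \emph{touch} if $X\ar{1}Y$ or $Y\ar{1}X$. We use the following facts.
\begin{enumerate}[(F1)]
\item $m_{\theta_{XY}}(\bo)$ is $0$ if $X$ and $Y$ touch and $1$ otherwise. Thus they touch if and only if $\theta_{XY}$ is an obstruction \cite[Proposition 3.3]{cpsl}.
\item The position $X^-\ar{1}Y^+$ gives the unique class of minimal affinizations for $J_{XY}$. It therefore lies below every other position \cite{cpsl}.
\item Suppose that $Y$ touches both other arms. Then $m_\vartheta(\bo)=0$ if the two arrows form a path $X\to Y\to Z$, and $m_\vartheta(\bo)=1$ if both leave $Y$ or both enter $Y$. The multiplicities at smaller depths are the same in the two cases \cite[\S2.4]{mp}.
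\end{enumerate}

\begin{lem}\label{l:dom}
Suppose that $V(\bo'_{XY})\le V(\bo_{XY})$ for all three pairs, and that $m_\gamma(\bo')<m_\gamma(\bo)$ for some $\gamma\le\vartheta$. Then $V(\bo')<V(\bo)$. Such a $\gamma$ exists if some pair touches in $\bo'$ but not in $\bo$.
\end{lem}

\begin{proof}
Let $m_\beta(\bo')>m_\beta(\bo)$. If $\beta$ is supported on some $J_{XY}$, use the hypothesis on that pair. Otherwise $\beta\ge\vartheta\ge\gamma$, and $\beta\ne\gamma$. The last claim follows from (F1).
\end{proof}

\begin{lem}\label{l:free}
If $V(\bo)$ is minimal and the pair $X,Z$ has no obstruction, then the third arm $Y$ touches both $X$ and $Z$.
\end{lem}

\begin{proof}
Otherwise apply Lemma \ref{l:dom} and (F2), with $\bo'$ given by $Y^-\ar{1}X^+$ and $Y^-\ar{1}Z^+$.
\end{proof}

\subsection{qCharacters and Tensor Products}
The $\ell$-weights of a tensor product are the products of the $\ell$-weights of its factors \cite{fr}. Passing to the mirror permutes the simple modules and defines an automorphism of the Grothendieck ring. It comes from the Cartan involution and duality \cite{cha}, \cite[\S4.1]{mpA}. Note that it sends $\ba_{i,s}$ to $\ba_{i,-s}$.

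Write $u_{i,s}(\bo)$ for the exponent of $\bo_{i,s}$ in $\bo$. In the next lemma, $\bo_1$ and $\bo_2$ are arbitrary products of the $\bo_{i,s}$.

\begin{lem}\label{l:pole}
Let $\bo_1\prod_k\ba_{i_k,s_k}^{-1}$ be an $\ell$-weight of $V(\bo_1)$ of depth $\beta$. Suppose that
\[
e:=\sum_k\bigl(u_{i_k,s_k+1/2}(\bo_2)-u_{i_k,s_k-1/2}(\bo_2)\bigr)>0 .
\]
Then $V(\bo_1)\otimes V(\bo_2)$ has a composition factor other than $V(\bo_1\bo_2)$ whose highest weight has depth at most $\beta$.
\end{lem}

\begin{proof}
Shift $V(\bo_1)$ by a parameter $z$ and let $v_2$ be a highest vector of $V(\bo_2)$. For the appropriate order of the factors, the diagonal block of the normalized $R$-matrix on $V(\bo_1)\otimes v_2$ is given by the Cartan part of the universal $R$-matrix \cite[\S4.3]{fr}. Its eigenvalue on the given $\ell$-weight is a product of one factor for each $\ba_{i_k,s_k}^{-1}$, and it has a pole of order $e$ at $z=1$.

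If the conclusion failed, then at $z=1$ all weight spaces of depth at most $\beta$ would be obtained from the highest vector by lowering operators. The $R$-matrix commutes with these operators and is regular on the highest vector. It would then be regular at depth $\beta$, a contradiction.
\end{proof}

\subsection{Truncated Yangians}
The module $V(\bo)$ has the same character as the simple Yangian module in which $\bo_{i,s}$ is replaced by the function $(u-s+\frac12)/(u-s-\frac12)$ at the node $i$ \cite{gtl}.

Let $d(i)$ be the distance from $i$ to $*$. Below, $R=(R_i)$ and $S=(S_i)$ are families of finite multisets with $R_i,S_i\subset\Z+d(i)/2$, subject to
\[
\sum_i|R_i|\,\omega_i=\sum_i|S_i|\,\alpha_i=:v .
\]
Put $Q_i(u)=\prod_{s\in S_i}(u-s)$ and
\[
\psi^{R,S}_i(u)=\prod_{r\in R_i}(u-r)\cdot\frac{\prod_{j\sim i}Q_j(u-\frac12)}{Q_i(u)\,Q_i(u-1)} .
\]
The truncated Yangian $\mathcal Y(R)$ is a quotient of the Yangian. Its integral weight modules are the modules $M=\bigoplus_SM_S$, where $M_S$ is the finite-dimensional $\ell$-weight space for $\psi^{R,S}$. The weight of $M_S$ is an affine function of $R$ plus $\sum_i\bigl(\sum_{s\in S_i}s\bigr)\alpha_i$. The \emph{order type} of $(R,S)$ records all equalities and inequalities among the entries, each entry being labelled by its node.

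\begin{thm}[{\cite[\S\S3--5, especially Theorem 5.2 and Corollary 5.22]{ktwwy}}]\label{t:k}\hfill
\begin{enumerate}[(a)]
\item For each $r\in R_i$, choose an element of the monomial crystal whose highest element is $u-r$ at the node $i$. If the product of the chosen elements has weight zero, then the simple Yangian module with this highest $\ell$-weight is an integral weight module for $\mathcal Y(R)$.
\item There is an algebra $\mathcal T$, the KLRW algebra, which depends only on the order type of $R$. It has idempotents $e(R,S)$ which depend only on the order type of $(R,S)$. The simple integral weight modules $M$ correspond bijectively to the simple nilpotent $\mathcal T$-modules $L$ not killed by all $e(R,S)$. Moreover $\dim M_S=\dim e(R,S)L/\sigma(S)$, where $\sigma(S)$ is the product of the factorials of the multiplicities in the $S_i$.\qed
\end{enumerate}
\end{thm}

The simple nilpotent $\mathcal T$-modules are the simple modules for the quotient of $\mathcal T$ by the symmetric polynomials of positive degree in the dots. This quotient is a finite-dimensional algebra with an explicit presentation over $\mathbb Q$. So there are finitely many $L$, and the numbers $\dim e(R,S)L$ are computable.

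The lowest element of the crystal in (a) is $(u-r+h^\vee/2)^{-1}$ at the node $i^*$. Here $h^\vee$ is the Coxeter number and $\omega_{i^*}=-w_0\omega_i$.

\section{Proofs}

\subsection{Proof of Theorem \ref{t:finite}}\label{ss:finite}
Suppose that two arms cannot be written with the same scalar $a$. Their tensor product is then simple. By Lemma \ref{l:free}, both touch the third arm, which is absurd. This proves (a).

Fix the signs and write $x=(\lambda,\zeta_A,\zeta_B,\zeta_C)$ and $\bo=\bo_x$. The semilinear sets are exactly the sets definable in Presburger arithmetic, and the passage from a formula to a semilinear description is effective \cite{gs}.

\begin{prop}\label{p:num}
There is a product $D$ of factors $1-e^{-\gamma}$, $\gamma\in Q^+\setminus\{0\}$, depending only on the support of $\lambda$, with the following property. The set of all $x$ has a finite semilinear partition, on each part of which
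\[
D\cdot\ch V(\bo_x)=\sum_tc_t\,e^{f_t(x)} .
\]
The sum is finite, the $c_t$ are constants, and the $f_t$ are affine functions. All these data are computable.
\end{prop}

\begin{proof}
At a supported node $j$, the highest $\ell$-weight of the Yangian module telescopes to $(u-l_j)/(u-r_j)$, with $l_j$ and $r_j$ affine in $x$. Let $R=R(x)$ consist of $l_j$ at the node $j$ and $r_j+h^\vee/2$ at the node $j^*$, for all such $j$. Choose the highest element of the crystal for the former and the lowest element for the latter.

By Theorem \ref{t:k}(a), our module is a $\mathcal Y(R)$-module. Its highest $\ell$-weight is $\psi^{R,S^0}$, where $S^0=S^0(x)$ is a union of fixed multisets translated by the $r_j$. The essential point is that $v=\sum_j(\omega_j+\omega_{j^*})$ does not depend on $x$.

Fix the order type of $R(x)$. A simple $\mathcal T$-module $L$ corresponds to our module if and only if two conditions hold:
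\begin{itemize}
\item $e(R,S^0)L\ne0$;
\item every $S$ with $e(R,S)L\ne0$ has weight at most that of $S^0$.
\end{itemize}
Indeed, these say that the corresponding simple module has a highest vector of the right $\ell$-weight. They are Presburger conditions on $x$, so we may also fix $L$.

The character is now a linear combination, with constant coefficients, of the sums $G_O=\sum e^{\operatorname{wt}S}$ taken over all $S$ of a given order type $O$. The module is finite-dimensional. Hence, in a nonempty $O$ with nonzero coefficient, all entries of $S$ lie between the extreme entries of $R$.

The sum $G_O$ factors over the open intervals between consecutive entries of $R$, up to a monomial with affine exponent. In one interval, $S$ takes $k$ distinct values, with prescribed classes modulo $\Z$ and prescribed multiplicity vectors $\gamma_1,\dots,\gamma_k\in Q^+\setminus\{0\}$. Subtract from each value its least possible value. Up to another such monomial, the factor becomes
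\[
\sum_{0\le t_1\le\dots\le t_k\le N}e^{t_1\gamma_1+\dots+t_k\gamma_k}
=\sum_{i=0}^k\frac{z_i^{N+k}}{\prod_{j\ne i}(z_i-z_j)},\qquad z_i=e^{\gamma_{i+1}+\dots+\gamma_k}.
\]
Here $N$ is affine in $x$. The formula holds for $N\ge0$, and the sum is empty otherwise. Refine the partition according to the signs of all the $N$.

Each $z_i-z_j$ equals $1-e^{-\gamma}$ up to a signed monomial, for some $0<\gamma\le v$. So $D=\prod_{0<\gamma\le v}(1-e^{-\gamma})^{\operatorname{ht}v}$ clears all denominators.
\end{proof}

By definition, $V(\bo')\le V(\bo)$ if and only if every maximal weight occurring in $\ch V(\bo)-\ch V(\bo')$ has positive coefficient. Multiplication by $D$ changes neither the maximal weights nor their coefficients. By Proposition \ref{p:num}, on each pair of parts the condition thus depends only on which of finitely many affine exponents are equal or comparable. So the order relation is semilinear in $(x,x')$, for any two choices of signs, and so is equivalence.

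By (a), $V(\bo_x)$ is minimal if and only if no integral $\bo'$ of the same weight gives a strictly smaller module. This is a Presburger condition, which proves (b).

For (c), select in each class the representative with $|\zeta_A|+|\zeta_B|+|\zeta_C|$ least, breaking ties lexicographically. The selected parameters form a Presburger set. The counting function of such a set is piecewise quasi-polynomial \cite{woods}.\qed

\subsection{Tensor Products of Two Arms}\label{ss:two}
From now on we assume the hypotheses of Theorem \ref{t:list}, and $\bo$ is integral. Put $H=\min(a_2,\dots,a_p,b_2)\ge5n$. Each $J_{XY}$ is of type $A$, and $\pi_X-\zeta_X=x_1+1$. With $t_+=\max(t,0)$, define
\begin{align*}
\mu_r&=r\theta_{XY}+(r-x_1)_+\alpha_{X_2}+(r-y_1)_+\alpha_{Y_2},\\
\kappa&=2\theta_{AB}+\alpha_{A_2}+\alpha_{B_2}.
\end{align*}
For a pair containing $C$ we use $\mu_r$ only when $r\le c$.

Suppose that $V(\lambda-\beta)$ occurs in $T_{XY}$ and that $\beta$ has level $\ell$. Then $\beta$ is the depth of a weight of each tensor factor, so $\beta_{X_1},\beta_{Y_1}\le\ell$. Dominance at $*$ gives equality. Dominance at $X_1$ and $Y_1$ then gives
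\begin{equation}\label{e:mu}
\beta\ge\mu_r\ \text{ for all } r\le\ell,\qquad\text{and}\qquad \ell\le c\ \text{ if the pair contains } C .
\end{equation}

A \emph{pole run} of $X$ is a maximal interval of integers consisting of poles of its factors. Zero runs are defined in the same way. The arm $X^-$ has a single pole run and $X^+$ has a single zero run. We call these runs \emph{smooth}, and both runs of $C$ are smooth. For $X\neq C$, the zeros of $X^-$, and the poles of $X^+$, form one \emph{jagged} run of length $x_k$ for each node $X_k$. Such a run is \emph{outer} if $k\ge2$. All other runs are \emph{inner}.

A \emph{contact} $X\to Y$ consists of a pole run $[i,j]$ of $X$ and a zero run $[i',j']$ of $Y$ such that $i\le i'\le j\le j'$. Its \emph{size} is $j-i'+1$. It is \emph{inner} if both runs are inner, in which case $X\ar{r}Y$ with $r$ the size. Touching means having an inner contact of size one. Two arms of equal sign have at most one contact. The same holds for a pair containing $C$, since $C$ has both signs.

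We recall the tableau description of the $\ell$-weights of $V(\bo^X)$ on $J_{XY}$ \cite{fm,my}. Let $X$ have $m$ nodes. Number $J_{XY}$ from the end of $X$, so that $*$ is the node $m+1$. Draw one column of height $m+1-k$ for each factor at $X_k$, in order of increasing pole. Align the columns at the top for $X^+$ and at the bottom for $X^-$. Label the bottom box of each column by the pole of its factor, and let the labels increase by one going up.

The $\ell$-weights correspond to the semistandard tableaux of this shape. In the highest one, each column reads $1,2,\dots$. Raising the entry of a box labelled $\pi$ from $i$ to $i+1$ multiplies the $\ell$-weight by $\ba^{-1}_{i,\pi+(i-m-1)/2}$. We then say that the box \emph{crosses} the node $i$. Let $\cP_X$ be the multiset of labels of the boxes which have crossed $*$. The shape of the diagram gives the following two facts.

\begin{enumerate}
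\item[(T$-$)] For $X^-$, these boxes form a Young diagram in the bottom right corner. So, if $\cP_X\ne\emptyset$, its underlying set is an interval which contains $\pi_X$ and lies strictly between $\pi_X-|X|$ and $\pi_X+m$. If it contains $\pi_X+1$, some box has crossed $X_2$.
\item[(T$+$)] For $X^+$, all elements of $\cP_X$ are at least $\zeta_X+2$. If $\cP_X$ contains an element $\pi$ of a pole run $[i,j]$, then it contains $[\pi,j]$. If this run is outer, the corresponding boxes have crossed $X_2$. If $|\cP_X|\le H$, only bottom boxes of columns occur, so $\cP_X$ is a disjoint union of final segments of pole runs.
\end{enumerate}

\begin{lem}\label{l:nec}
Let $\beta$ be an obstruction of level $\ell$ of a pair of arms. Then one of the following holds.
\begin{enumerate}[(i)]
\item The pair has a contact of size $r\le\ell$. If this contact uses an outer run of an arm $W$, then $\beta_{W_2}\ge r$.
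\item Up to the mirror, the pair is $A^-\ar{0}B^+$, and $\beta\ge\kappa$.
\item $\ell>H$.
\end{enumerate}
Moreover, (i) or (ii) holds in each of the following cases and in their mirrors:
\begin{itemize}
\item the pair contains $C$;
\item the pair is $X^+,Y^+$ with $\zeta_X\le\zeta_Y$, and either $\zeta_Y\le\zeta_X+1$ or $\zeta_Y$ is a pole of $X$;
\item the pair is $X^-,Y^+$ with $\pi_X<\zeta_Y$.
\end{itemize}
\end{lem}

\begin{proof}
Write the highest $\ell$-weight of the composition factor as $\bo_{XY}\prod\ba_{i,s}^{-1}$. Let $M$ be the multiset of the $s$ which occur with $i=*$, so that $|M|=\ell\ge1$. This $\ell$-weight occurs in $T_{XY}$, and its mirror occurs in the mirror of $T_{XY}$. Hence
\[
M=\cP_X\sqcup\cP_Y=\cN_X\sqcup\cN_Y ,
\]
where $\cN_X$ and $\cN_Y$ satisfy the mirror images of (T$\pm$).

Suppose first that the signs are equal. We may assume that they are $+$ and that $\zeta_X\le\zeta_Y$. All elements of $M$ are at least $\zeta_X+2$. A nonempty $\cN_X$ would contain $\zeta_X$, so $\cN_X=\emptyset$. Thus $M=\cN_Y$ contains $\zeta_Y$. Since $\zeta_Y\notin\cP_Y$, we get $\zeta_Y\in\cP_X$. In particular, $\zeta_Y\ge\zeta_X+2$.

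If $\zeta_Y$ lies in a pole run $[i,j]$ of $X$, then $[\zeta_Y,j]\subseteq\cP_X\subseteq\cN_Y$. So $j<\zeta_Y+|Y|$, and (i) holds. If $\zeta_Y$ is not a pole of $X$, then $\ell>H$ by (T$+$). By \eqref{e:mu}, this cannot happen for a pair containing $C$.

Now let the pair be $X^-,Y^+$ with $\{X,Y\}=\{A,B\}$. The elements of $\cP_Y$ are at least $\zeta_Y+2$, and those of $\cN_X$ are at most $\pi_X-2$. If $\cP_X\ne\emptyset$, then $\pi_X\in M$, and so $\pi_X\in\cN_Y$. Likewise, $\cN_Y\ne\emptyset$ implies $\zeta_Y\in\cP_X$. There are thus two cases.

In the first, both $\pi_X$ and $\zeta_Y$ lie in $\cP_X$ and in $\cN_Y$. If $\zeta_Y\le\pi_X$, then (T$-$) and its mirror show that the smooth runs form a contact of size at most $\ell$. If $\zeta_Y>\pi_X$, then $\zeta_Y=\pi_X+1$, because $B$ has only two nodes. Then $\ell\ge2$ and $\beta_{X_2},\beta_{Y_2}\ge1$, which gives (ii).

In the second case, $M=\cP_Y=\cN_X$. This is impossible if $\pi_X<\zeta_Y$. If $\ell\le H$, each maximal interval of $M$ is both a final segment of a pole run of $Y$ and an initial segment of a zero run of $X$. This gives (i).
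\end{proof}

\begin{lem}\label{l:ex}
A contact $X\to Y$ of size $r$ whose zero run is inner yields an obstruction of level at most $r$. If the contact is inner and $r\le H$, it yields an obstruction $\beta\le\mu_r$. The pair $A^-\ar{0}B^+$ has $\kappa$ as its least obstruction.
\end{lem}

\begin{proof}
Consider the $r$ bottom boxes of the diagram of $X$ whose labels lie in both runs. Each such label $\pi$ is the zero of a factor at some node $Y_k$. Raise the box labelled $\pi$ until it has just crossed $Y_k$. The boxes lie at the end of a row and $k$ weakly increases with $\pi$, so the tableau is semistandard.

Apply Lemma \ref{l:pole} with $\bo_1=\bo^X$ and $\bo_2=\bo^Y$. The box labelled $\pi$ contributes $0$ to $e$ if $\pi-1$ is the zero of a factor at one of $Y_1,\dots,Y_k$, and $1$ otherwise. Only $\pi=\zeta_Y$ contributes, so $e=1$. The depth has level $r$, and it equals $\mu_r$ for an inner contact with $r\le H$.

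For $A^-\ar{0}B^+$, raise the bottom box of the last column across $B_2$ and the box above it across $B_1$. Again $e=1$, and the depth is $\kappa$. This pair has no contact, so all its obstructions are at least $\kappa$ by Lemma \ref{l:nec}.
\end{proof}

Let $\rho_{XY}(\bo)$ be the least level of an obstruction, or $\infty$ if there is none. The \emph{flip} of an arm $X\ne C$ changes its sign and keeps its factors at $X_1$.

\begin{lem}\label{l:cmp}\hfill
\begin{enumerate}[(a)]
\item If $V(\bo'_{XY})\le V(\bo_{XY})$, then $\rho_{XY}(\bo')\le\rho_{XY}(\bo)$.
\item Suppose that the pair has an inner contact of size $r\le H$ in $\bo'$, and that all its obstructions in $\bo$ are strictly greater than $\mu_r$. Then $V(\bo'_{XY})<V(\bo_{XY})$. The condition on $\bo$ holds if $\rho_{XY}(\bo)>r$, and also if $r=1$ and the pair does not touch in $\bo$.
\item Suppose that the pair has, in $\bo$, an inner contact of size $t$ which uses a jagged run of $X$. Let $\bo'$ be obtained by flipping $X$, and put $\gamma=\mu_t+\alpha_{X_2}$. Then $m_\gamma(\bo')<m_\gamma(\bo)$, and $m_\beta(\bo'_{XY})\le m_\beta(\bo_{XY})$ unless $\beta>\gamma$. In particular, $V(\bo'_{XY})<V(\bo_{XY})$.
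\item Suppose that $V(\bo'_{XY})\le V(\bo_{XY})$ and that the pair has inner contacts of the same size $t\le H$ in $\bo$ and $\bo'$. If the run of $X$ used in $\bo$ is smooth, so is the one used in $\bo'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by comparing multiplicities at an obstruction of $\bo$ of least level. For (b), Lemma \ref{l:ex} gives an obstruction of $\bo'$ at a depth at most $\mu_r$. At that depth $\bo$ has the full multiplicity of $T_{XY}$. Every depth at which $\bo$ has smaller multiplicity than $\bo'$ exceeds $\mu_r$. The last claim of (b) follows from \eqref{e:mu} and (F1).

For (c), we may assume $X^+\ar{t}Y$, so that $t\le x_1$. We first check that all obstructions of $\bo$ have level at least $t$. If $Y$ has sign $+$, the contact is unique. If $Y\ne C$ has sign $-$, then $t\le y_1$, and the only other possible contact of size at most $H$ is $Y\to X$, of size $x_1+y_1+4-t>t$. In both cases Lemma \ref{l:nec} applies.

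Thus all obstructions of $\bo$ are at least $\mu_t$, and $\mu_t$ is one of them by Lemma \ref{l:ex}. The flip does not change $m_\beta$ when $\beta_{X_2}=0$. Hence $m_\beta(\bo'_{XY})>m_\beta(\bo_{XY})$ implies $\beta\ge\gamma$. It remains to compare the multiplicities at $\gamma$.

Restrict to the support of $\gamma$. There $Y$ has sign $+$: either only $Y_1$ remains, or $t>y_1$ and the zero run of $Y$ is smooth. Consider a composition factor for $\bo$ of nonzero depth at most $\gamma$. Its depth is $\mu_t$ or $\gamma$. By the proof of Lemma \ref{l:nec}, $M=\cP_X=[\zeta_Y,\pi_X]$. So the last $t$ boxes of the bottom row of $X$ have crossed $*$, and they account for all the $\ba_{X_1,s}^{-1}$ in the highest $\ell$-weight.

Suppose that the depth is $\gamma$. The single box crossing $X_2$ must then be the last box of the top row of $X$. It creates a negative power at the node $X_2$, to the right of the string of $\bo$ at that node, and nothing cancels it. This contradicts dominance.

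So the depth is $\mu_t$, and the highest $\ell$-weight has $t$ new factors at $X_2$. For $X^+$ they extend the existing string to the left, forming a single string. By the theory for $\mathfrak{sl}_2$, the factor does not contain $V(\lambda-\gamma)$. Thus $m_\gamma(\bo)$ equals the multiplicity in $T_{XY}$.

Since $\mu_t$ does not involve $X_2$, the tensor product for $\bo'$ has a composition factor given by the same product of the $\ba_{i,s}^{-1}$. For $X^-$, the $t$ new factors are separated from the string at $X_2$ by a gap. This composition factor therefore contains $V(\lambda-\gamma)$, which proves (c).

For (d), suppose that $\bo'$ uses a jagged run of $X$. On the support of $\mu_t+\alpha_{X_2}$, the polynomial $\bo$ is the flip of $\bo'$, up to the mirror and a shift. This contradicts (c).
\end{proof}

\begin{cor}\label{c:flip}
Suppose that a jagged run of $X$ touches another arm. Suppose also that the other pair containing $X$ either has no obstruction or has an inner contact using the same run. Then $V(\bo)$ is not minimal.
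\end{cor}

\begin{proof}
Flip $X$. By Lemma \ref{l:cmp}(c), no pair becomes larger, and the multiplicity drops at $\gamma=\mu_1+\alpha_{X_2}$ for the touching pair. A depth which involves all three arms either avoids $X_2$, in which case its multiplicity is unchanged, or exceeds $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:list}}\label{ss:list}
In Steps 1--4 we assume that $V(\bo)$ is minimal and show that $\bo$ is in the list. We use the mirror freely. We write $\rho_{XY}$ for $\rho_{XY}(\bo)$.

\medskip\noindent\emph{Step 1: some arm touches both others.}
In this step $\{X,Y\}=\{A,B\}$. The statements about obstructions come from Lemmas \ref{l:nec} and \ref{l:ex}.

Suppose that $A\ar{1}C\ar{1}B$.
\begin{itemize}
\item For $A^-,B^+$, the pair $A,B$ has no obstruction.
\item For $A^+,B^-$, its only contact of size at most $H$ is $B\ar{n+4}A$. So $\rho_{AB}=n+4$.
\item The remaining cases are $X^+\ar{1}C\ar{1}Y^+$. Here $\zeta_Y$ lies in the second pole run of $X$. There is an obstruction exactly when $x_2+1-c\le|Y|$, and then $\rho_{AB}=x_2+1-c>n+4$. Otherwise Corollary \ref{c:flip} excludes $\bo$.
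\end{itemize}
This gives (5).

Suppose that $A\ar{1}C$ and $B\ar{1}C$.
\begin{itemize}
\item For $A^-,B^-$, the pair $A,B$ has no obstruction. By (F2), (F3) and Lemma \ref{l:dom}, the first entry of (5) is smaller.
\item For $X^-,Y^+$, we get (3) with $s=1$.
\item For $A^+,B^+$, name the arms so that $x_1\ge y_1$. The pair has either no obstruction or an inner contact $X\to Y$. Corollary \ref{c:flip} excludes $\bo$.
\end{itemize}

Suppose that $X\ar{1}Y\ar{1}C$. For either sign of $X$, the pair $X,C$ has no contact, since $x_2+1-y_1>c$. So it has no obstruction, and Corollary \ref{c:flip} forces $X^-$. This gives (6).

Finally, suppose that $Y\ar{1}X$ and $Y\ar{1}C$. Corollary \ref{c:flip} forces $Y^-$. For $X^+$, the pair $X,C$ has no obstruction and we get (7). For $X^-$, it has an obstruction exactly when $x_1+2\le c$. In that case we get (2) with $r=1$ and with the names $X,Y$ exchanged. Otherwise Corollary \ref{c:flip} excludes $\bo$.

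\medskip
In Steps 2--4, at most one pair touches. By Lemma \ref{l:free}, all three pairs have obstructions. In particular, $C$ has exactly one contact with each of $A$ and $B$.

\medskip\noindent\emph{Step 2: $\rho_{AB}\le\max(a_1,b_1)+2\le n$.}
Suppose not. Choose $Y\in\{A,B\}$ not touching $C$, and let $X$ be the other one. Let $\bo'$ be $X^-\ar{y_1+2}Y^+\ar{1}C$, so that $X^-\ar{1}C$. By (F2) and Lemma \ref{l:cmp}(b), no pair becomes larger. The pair $Y,C$ now touches, so Lemma \ref{l:dom} contradicts minimality.

Consequently an obstruction of least level of the pair $A,B$ comes from case (i) or (ii) of Lemma \ref{l:nec}.

\medskip\noindent\emph{Step 3: no outer run is used.}
The \emph{ends} of an arm are the largest elements of its pole runs and the smallest elements of its zero runs. For $X\ne C$ we divide the ends into groups. The ends $\zeta_X,\pi_X$ form one group, and the end of each outer run forms a group by itself. Two ends in the same group differ by at most $x_1+1$. Two ends in different groups differ by a sum $x_i+\dots+x_j$ with $i\ge2$, up to an error of at most $a_1+4$ for $A$ and $b_1+2$ for $B$.

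Let $u,u'$ be the ends of $A,B$ used in their contacts with $C$. Let $w,w'$ be the ends of $A,B$ used in any contact between them of size at most $n$, or in case (ii). Then $|u-u'|\le3c$ and $|w-w'|\le n$. Since
\[
3c+n+(a_1+4)+(b_1+2)<5n,
\]
hypothesis \eqref{e:hyp} forces $u,w$ into one group and $u',w'$ into one group.

Suppose that one of these two groups is outer. Name the arms $X,Y$ so that this happens for $X$, and take $X^+$. The group consists of a single end $j$ of a pole run. So we have contacts $X\to C$ and $X\to Y$ on this run, of sizes $r$ and $t$. The second is the only contact of $X,Y$ of size at most $n$. By Lemma \ref{l:nec} and \eqref{e:mu}, all obstructions of these two pairs are strictly greater than $\mu_r$ and $\mu_t$ respectively. In particular, neither pair touches.

Replace $X$ by $X^-$ with $\pi_X=j-\min(r,t)+1$. If the group of $Y$ is also outer, it consists of the end of a zero run, used in contacts $X\to Y$ and $C\to Y$. In that case, also replace $Y$ by $Y^+$ with $\zeta_Y$ equal to this end.

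Each pair which has changed now has an inner contact no larger than its former contact. By Lemma \ref{l:cmp}(b) it has become smaller. One of the pairs containing $X$ now touches, so Lemma \ref{l:dom} gives a contradiction.

\medskip\noindent\emph{Step 4: the inner configurations.}
Suppose first that $A^-\ar{0}B^+$. The zeros of $A$ are at most $\pi_A-2$, and the poles of $B$ are at least $\pi_A+3$. So $C$ can have contacts with both arms only if $A\ar{r}C\ar{s}B$. Then $r+s=c+2$ and $r,s\le c$, so that $r,s\ge2$.

Assume that $s>\max(b_1,2)$, and put $t=\min(b_1,2)$. Let $\bo'$ be the entry $A^-\ar{t}B^-\ar{s'}C$ of (2), where $s'=\max(b_1,2)+1\le s$.
\begin{itemize}
\item The pair $A,C$ now touches and is as in (F2).
\item The pair $A,B$ becomes smaller, because $\mu_t<\kappa$.
\item The pair $B,C$ becomes smaller if $s'<s$, and is replaced by its mirror if $s'=s$.
\end{itemize}
This contradicts Lemma \ref{l:dom}. The bound on $r$ follows in the same way, so $\bo$ is in (4).

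Otherwise, by Step 3 and Lemma \ref{l:ex}, each pair has an inner contact whose size is its $\rho$. These three contacts form an oriented triangle.

Suppose that the triangle is a cycle. We may write it as $X\ar{r}C\ar{s}Y\ar{t}X$ with $x_1\ge y_1$. Then $r+s+t=n+6$. Since $t\le x_1+2$ and $r,s\le c$, we get $r,s\ge y_1+4$. So $Y$ meets $C$ through a smooth run and meets $X$ through a jagged run.

Let $\bo'$ be $X^-\ar{1}Y^-\ar{y_1+2}C$. The pair $X,C$ now touches and is as in (F2). The pair $Y,C$ becomes smaller by Lemma \ref{l:cmp}(b). So does the pair $X,Y$ if $t>1$. If $t=1$, that pair is replaced by its mirror, possibly with $X$ flipped to a smooth run, and it does not become larger by Lemma \ref{l:cmp}(c). Again Lemma \ref{l:dom} gives a contradiction.

So the triangle is $X\ar{r}Y\ar{s}Z$ together with $X\ar{t}Z$, for some ordering $X,Y,Z$ of the three arms. Here $t=r+s-y_1-2$.

Suppose that $t>1$. Choose positive $r'\le r$ and $s'\le s$ with $r'+s'=y_1+3$. Let $\bo'$ be $X^-\ar{r'}Y\ar{s'}Z^+$, keeping the sign of $Y$. The pair $X,Z$ now touches and is as in (F2). The other two pairs do not become larger, by Lemma \ref{l:cmp}(b),(c). This contradicts Lemma \ref{l:dom}.

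Hence $t=1$, and Corollary \ref{c:flip} forces $X^-$ and $Z^+$. The sizes $r,s$ are bounded by the lengths of the runs involved. These are exactly the conditions in (1)--(3).

\medskip\noindent\emph{Step 5: the entries are pairwise incomparable.}
Every affinization lies above a minimal one, which is in the list by Steps 1--4. It therefore suffices to show that, if $\bo,\bo'$ are in the list and $V(\bo')\le V(\bo)$, then they are the same entry.

We first record the values of $\rho$, using Lemmas \ref{l:nec} and \ref{l:ex}.
\begin{itemize}
\item In (1)--(3) they are $r,s,1$, the last one for the two end arms. In (3), an inner contact $Y\to X$ would require $r\ge y_1+4$, so there is none.
\item In (4) they are $r,s,2$, and no pair touches.
\item In (5)--(7), two of them equal $1$, and the third exceeds $n$ by Step 1.
\end{itemize}
In (1)--(4), all three values are at most $n$. By Lemma \ref{l:cmp}(a), each value for $\bo'$ is at most the corresponding value for $\bo$.

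Let $\bo$ be in (1)--(3). Then $\bo'$ is in (1)--(3) as well. In these families, the two end arms are the only pair which touches through two smooth runs. By Lemma \ref{l:cmp}(d), $\bo'$ has the same middle arm as $\bo$. Since $r+s$ is fixed, it has the same $r$ and $s$. By Lemma \ref{l:cmp}(d) again, the middle arm has the same sign.

Let $\bo$ be in (4). Then $\bo'$ is in (1)--(4), and it is not in (1), because $c+3>r+s$. Suppose that it is in (2) or (3), with middle arm $B$, say. Then
\[
b_1+3=\rho_{AB}(\bo')+\rho_{BC}(\bo')\le2+\max(b_1,2).
\]
So $b_1=1$ and both contacts of $B$ have size $2$. This is impossible, since one of them uses a jagged run of length $b_1$. Thus $\bo'$ is in (4), with the same $r$ and $s$.

Let $\bo$ be in (5)--(7). The same two pairs touch in $\bo'$. By Lemma \ref{l:cmp}(d), each smooth run used in these two contacts remains smooth in $\bo'$. This determines $\bo'$ if $\bo$ is in (7).

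If $\bo$ is in (5) or (6), then (F3) shows that the two arrows also form a path in $\bo'$. So $\bo'$ is in the same family. In (6), the smooth runs then determine it. The same is true for the first entry of (5). If $\bo$ is $X^+\ar{1}C\ar{1}Y^+$, the only other candidate is the first entry of (5), which has $\rho_{AB}=\infty$ and is excluded. If $\bo$ is $A^+\ar{1}C\ar{1}B^-$, then $\rho_{AB}=n+4$, while all other entries of (5) have larger $\rho_{AB}$. This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{cha} V. Chari, \emph{Minimal affinizations of representations of quantum groups: the rank 2 case}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 873--911.
\bibitem{cpsl} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra \textbf{184} (1996), 1--30.
\bibitem{cpirr} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the irregular case}, Lett. Math. Phys. \textbf{36} (1996), 247--266.
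\bibitem{fm} E. Frenkel and E. Mukhin, \emph{The Hopf algebra $\operatorname{Rep}U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. \textbf{8} (2002), 537--635.
\bibitem{fr} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.
\bibitem{gtl} S. Gautam and V. Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. \textbf{29} (2016), 775--824.
\bibitem{gs} S. Ginsburg and E. Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.
\bibitem{her} D. Hernandez, \emph{On minimal affinizations of representations of quantum groups}, Comm. Math. Phys. (2007), arXiv:math/0607527.
\bibitem{ktwwy} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, \emph{On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1179--1233.
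\bibitem{lee} C.-h. Lee, \emph{Linear recurrence relations in $Q$-systems via lattice points in polyhedra}, Transform. Groups \textbf{24} (2019).
\bibitem{mpA} A. Moura and F. Pereira, \emph{On tensor products of a minimal affinization with an extreme Kirillov--Reshetikhin module for type $A$}, Transform. Groups, arXiv:1607.07530.
\bibitem{mp} A. Moura and F. Pereira, \emph{Non-minimality of certain irregular coherent preminimal affinizations}, arXiv:1712.06569.
\bibitem{my} E. Mukhin and C. Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. \textbf{231} (2012), 1119--1150.
\bibitem{naoiD} K. Naoi, \emph{Graded limits of minimal affinizations in type $D$}, SIGMA \textbf{10} (2014), 047.
\bibitem{naoiK} K. Naoi, \emph{Critical $K$-theory, snake modules, and minimal affinizations}, arXiv:2612.05138.
\bibitem{per} F. Pereira, \emph{Classification of the type $D$ irregular minimal affinizations}, Ph.D. thesis, UNICAMP (2014).
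\bibitem{woods} K. Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. \textbf{80} (2015), 433--449.
\end{thebibliography}
\end{document}
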